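# Tensor Identity Test of Single NV⁻ Centers in Diamond at Hz-Precision Level with Three Magnetic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ¹⁴N nucleus of a negatively charged nitrogen-vacancy (NV⁻) center has fourteen coupling constants, five quadrupole and nine hyperfine. The existing identity test compares two of them at the Hz level and is blind at first order to eleven. Here we prove that eighteen nuclear frequencies, taken in a 483 G field along the three cube axes of diamond, determine thirteen. Both numbers are optimal: no static field reveals the fourteenth constant at first order, and two fields are too few. Let each frequency have standard error σ, and let the fields and the electron Hamiltonian be calibrated. In the frame of the nucleus, all thirteen errors are then below 3.6σ for an ideal center and below 7.3σ throughout an explicit window of distortions. For the ideal center the error of the transverse hyperfine coupling is below 1.8σ, over 50 times smaller than in an aligned field with the same number of frequencies. The bounds hold for the exact nine-level spectrum. The work is theoretical and reports no new measurement.

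## Introduction

Frequency standards rely on the fact that atoms of one species are identical. For defects in a solid this property has to be tested, and a test certifies only the couplings to which it responds. Two defects can agree in every measured line and still have different Hamiltonians.

The best-studied example is the NV⁻ center in diamond [1]. Xie *et al.* [2] measured six ¹⁴N frequencies of single centers in a field along the NV axis. They obtained the quadrupole coupling $P=-4945754.9(8)$ Hz and the hyperfine couplings $A_\parallel=-2164689.8(1.2)$ Hz and $A_\perp=-2632.7(4)$ kHz. Five centers had the same $P$ and $A_\parallel$ at the Hz level. The temperature dependence of these parameters has since been measured [3] and used in a composite clock [4], and the axial model has been solved exactly [5].

Real centers need not be axial. Breitweiser *et al.* [6] detected a term $I_+^2+I_-^2$ with coefficient 2.429(12) kHz in one center by dynamical decoupling. Varying the field direction is the classical route to such tensor components [7]. It has given the hyperfine tensor of a first-shell ¹³C [8] and the value $A_\perp=3.68(2)$ MHz for ¹⁵N [3]. The quadrupole tensor of a single ⁹³Nb nucleus has also been fitted to precision spectra [9]. To our knowledge, no scheme has been shown to determine the general ¹⁴N tensors with the precision of the measured lines.

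In this Letter, we give such a scheme and prove that it is complete at first order and uses the fewest possible fields. At a line precision of 1 Hz, it raises the number of couplings tested at the few-Hz level from two to thirteen. All proofs are in the Supplemental Material.

## System and theoretical model

The electron spin $S=1$ and the nuclear spin $I=1$ are described, in frequency units, by

$$H=\mathbf S\cdot\mathsf D\,\mathbf S+\boldsymbol\omega\cdot\mathbf S+\mathbf S\cdot\mathsf A\,\mathbf I+\mathbf I\cdot\mathsf Q\,\mathbf I+\boldsymbol\nu\cdot\mathbf I. \tag{1}$$

Here $\boldsymbol\omega$ and $\boldsymbol\nu$ are the Zeeman vectors, $\mathsf A$ is a real $3\times3$ matrix, and $\mathsf Q$ is symmetric and traceless. The *ideal center* is axial about $z$. It has $D=2870$ MHz, the values of $P,A_\parallel,A_\perp$ quoted above, and $\boldsymbol\nu=-\boldsymbol\omega/9113.85$ [2].

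For a center along [111], the cube axes are

$$\mathbf n_j=\Big(\sqrt{\tfrac23}\cos\varphi_j,\ \sqrt{\tfrac23}\sin\varphi_j,\ \sqrt{\tfrac13}\Big),\qquad \varphi_j=\tfrac{2\pi j}{3},\quad j=0,1,2 .$$

We take $\omega=\sqrt2D/3$, which corresponds to 483 G and $\nu=-148.448$ kHz. By time reversal, the spectrum is unchanged when the field is inverted. The same three fields therefore serve all four NV orientations.

A rotation $R$ of the nuclear spin sends $(\mathsf A,\mathsf Q,\boldsymbol\nu)$ to $(\mathsf AR^{T},R\mathsf QR^{T},R\boldsymbol\nu)$ and preserves the spectrum. Near the ideal center, there is a unique small rotation $R=e^{\boldsymbol\alpha\times}$ after which $Q_{xz}=Q_{yz}=0$ and $A_{xy}=A_{yx}$. It first aligns the nondegenerate axis of $\mathsf Q$ with $z$, and then turns about $z$, using $A_{xx}+A_{yy}\ne0$. We call the result the *nuclear frame*. In this frame the Hamiltonian at field $j$ is, up to a constant,

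$$\begin{aligned}H_j={}&DS_z^2+\omega\,\mathbf n_j\cdot\mathbf S+PI_z^2+A_\parallel S_zI_z+A_\perp(S_xI_x+S_yI_y)\\&+\nu\,(R\mathbf n_j)\cdot\mathbf I+V+U_j+\boldsymbol\zeta_j\cdot\mathbf I,\end{aligned}\tag{2}$$

where

$$\begin{aligned}V={}&\delta P\,(I_z^2-\tfrac23)+\delta A_\parallel S_zI_z+\delta A_\perp(S_xI_x+S_yI_y)\\&+\eta_1(I_x^2-I_y^2)+\eta_2\{I_x,I_y\}\\&+c_1(S_xI_x-S_yI_y)+c_2(S_xI_y+S_yI_x)\\&+S_z(v_1I_x+v_2I_y)+(u_1S_x+u_2S_y)I_z .\end{aligned}\tag{3}$$

The electron operator $U_j$ contains the strain terms of $\mathsf D$ and any departure of the field from its nominal value. The vector $\boldsymbol\zeta_j$ contains the corresponding departure of the nuclear Zeeman term. Both are calibration inputs.

The eleven coefficients of $V$ and the tilt $\boldsymbol\tau=\nu\boldsymbol\alpha$ are coordinates for the fourteen constants of $\mathsf A$ and $\mathsf Q$. Let $x$ collect all of them except $\tau_z$, with norm

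$$\|x\|^2=\tfrac12\delta P^2+\delta A_\parallel^2+2\delta A_\perp^2+\tfrac32|\eta|^2+2|c|^2+|v|^2+|u|^2+\tfrac32(\tau_x^2+\tau_y^2).\tag{4}$$

The terms from $V$ add up to $\frac14\mathrm{Tr}\,V^2$. We work in the convex *window*

$$\|V\|\le5\ \text{kHz},\quad|\boldsymbol\alpha|\le10^{-3},\quad\|U_j\|\le1\ \text{MHz},\quad|\boldsymbol\zeta_j|\le0.3\ \text{kHz},\tag{5}$$

where operators carry the spectral norm. For comparison, the differences in $P$ and $A_\parallel$ found in Ref. [2] are tens of Hz.

The nine levels form three triplets $k=0,1,2$, with $E_{k1}>E_{k2}>E_{k3}$ in each. The data are the nuclear frequencies

$$f_{ka}=E_{k2}-E_{k1},\qquad f_{kb}=E_{k3}-E_{k1}.$$

These are the tilted-field counterparts of the six Ramsey lines of Ref. [2]. The three fields give a vector $f\in\mathbb R^{18}$, with Euclidean length $|f|$.

## Results

We first state the limits of any test based on static spectra. In an arbitrary field, the nuclear Zeeman term in the nuclear frame is $(R\boldsymbol\nu)\cdot\mathbf I$.

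**Theorem 1.** *Consider the first-order response of nondegenerate levels at the ideal center.*

*(a) In a field along $z$, only $\delta P$, $\delta A_\parallel$ and $\delta A_\perp$ produce a response. At 510 G, any $V$ built from $\eta,c,v,u$ with $\|V\|\le300$ Hz moves each exact transition frequency by less than 0.61 Hz.*

*(b) No field produces a response to $\tau_z$. Any set of fields therefore reveals at most thirteen coordinates at first order.*

*(c) The nuclear frequencies at two fields reveal at most twelve. Moreover, for any two fields there is a direction $x$ to which no level responds by more than $(8\ \mathrm{MHz}/\Delta)\|x\|$. Here $\Delta$, assumed positive, is the smallest electron gap minus twice the norm of the hyperfine and nuclear terms.*

Part (a) shows that two centers can pass the aligned test at 1 Hz while their Hamiltonians differ by 300 Hz. Part (c) shows that, with GHz electron gaps, adding the microwave lines does not make a two-field test precise.

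Three fields reach the limit set by part (b).

**Theorem 2.** *Throughout the window (5), the exact spectra of the $H_j$ are nondegenerate and the following statements hold.*

*(a) For any two centers with the same $U_j$ and $\boldsymbol\zeta_j$,*

$$\|x-x'\|\le8\,|f-f'|+2.3\,|\tau_z-\tau_z'|.\tag{6}$$

*At fixed $\tau_z$, the eighteen frequencies thus determine the thirteen coordinates uniquely.*

*(b) Let the frequencies have independent errors of standard deviation $\sigma$, and let $J$ be the exact Jacobian $\partial f/\partial x$. The standard errors given by the least-squares covariance $\sigma^2(J^TJ)^{-1}$ obey the bounds in Table I.*

*(c) Changing the calibration inputs by $\delta U_j$ and $\delta\boldsymbol\zeta_j$ moves each frequency at field $j$ by at most $0.014\|\delta U_j\|+2|\delta\boldsymbol\zeta_j|$.*

**Table I.** Standard errors in units of $\sigma$. The aligned test is repeated three times, so both tests use eighteen frequencies. "Blind" means zero first-order response. The last two columns are proved upper bounds for the exact spectrum.

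| Coordinate | Aligned field | Three fields, leading order | Bound, ideal center | Bound, whole window |
|---|---|---|---|---|
| $\delta P$ | ≈ 0.24 | 0.49 | 0.68 | 1.4 |
| $\delta A_\parallel$ | ≈ 0.3–0.4 | 0.33 | 0.46 | 0.93 |
| $\delta A_\perp$ | > 100 | 1.30 | 1.8 | 3.7 |
| $\eta_1,\eta_2$ | blind | 0.64 | 0.88 | 1.8 |
| $c_1,c_2$ | blind | 1.01 | 1.4 | 2.9 |
| $v_1,v_2$ | blind | 0.73 | 1.1 | 2.1 |
| $\tau_x,\tau_y$ | blind | 0.87 | 1.2 | 2.5 |
| $u_1,u_2$ | blind | 2.60 | 3.6 | 7.3 |

Three fields suffice because, when $\omega$ is comparable to $D$, the mean electron spins of the three triplets are not collinear. One applied field then exposes the nucleus to three MHz-scale hyperfine fields in different directions. The average of the frequencies over the cube axes gives the three axial parameters, and the deviations from that average give the five remaining pairs.

The missing coordinate $\tau_z$ belongs to the representation $A_2$ of $C_{3v}$. Uniform strain and electric fields contain only $A_1$ and $E$, so they cannot produce $\tau_z$ at linear order. The test therefore covers every change of the ¹⁴N tensors that is linear in these perturbations.

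## Discussion

The four $E$-type components of strain have no first-order effect on the aligned test. The present test measures every $E$-type coupling that they can induce. Under applied stress it could provide the nuclear spin–strain coefficients, whose characterization was raised as an open problem in Ref. [10]. Four qualifications apply.

First, the comparison is made at equal line precision, not at equal measurement time. A tilted field lowers the optical contrast [11] and spoils the nuclear polarization mechanism [12] used in Ref. [2]. Reaching $\sigma=1$ Hz will take longer, and we have not quantified this cost. For the ideal center, the advantage in $A_\perp$ survives a fiftyfold increase of $\sigma$.

Second, the electron Hamiltonian must be calibrated. Given $\mathsf D$, two microwave frequencies fix the field strength and polar angle. An azimuthal error only rotates the small nonaxial terms. By Theorem 2(c), knowing $U_j$ to 70 Hz always keeps its effect on each line below 1 Hz. Errors in the Zeeman tensors that are shared by all centers cancel from comparisons in linear response, but they do bias absolute values.

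Third, Table I refers to the nuclear frame. The orientation of that frame has a leading-order error of $0.87\sigma/|\nu|$, or 6 μrad at $\sigma=1$ Hz. On rotating back to the original axes, the off-diagonal elements with one $z$ index inherit errors of up to about $29\sigma$. Such a rotation changes no zero-field energy.

Fourth, the guarantees are proved only in the window (5). They do not cover the centers of Ref. [6], whose transverse zero-field splittings are 7–8 MHz.

## Conclusion

In summary, static spectra reveal at first order exactly thirteen of the fourteen ¹⁴N coupling constants of an NV⁻ center. Three fields are necessary and sufficient to obtain them from nuclear frequencies. With fields along the cube axes, all thirteen follow with errors comparable to that of a single line. This extends the Hz-level identity test from two scalar parameters to the quadrupole and hyperfine tensors.

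---

# Supplemental Material

## S1. Detailed theoretical model

For a Hermitian operator $W$, let $\mathrm{sp}(W)$ be the difference between its largest and smallest eigenvalues. We use three elementary facts.

- Any off-diagonal block of $W$ has norm at most $\mathrm{sp}(W)/2$.
- $\mathrm{sp}(W)\le(2\,\mathrm{Tr}\,W^2)^{1/2}$.
- For unit vectors with $|\langle\psi|\phi\rangle|=\cos\vartheta$,

$$|\langle\psi|W|\psi\rangle-\langle\phi|W|\phi\rangle|\le\mathrm{sp}(W)\sin\vartheta.\tag{S1}$$

The last holds because the difference of the two projectors has nonzero eigenvalues $\pm\sin\vartheta$.

For each field we use *local axes*, rotated about $z$ so that the field lies in the $xz$ plane. The ideal Hamiltonian is then a real matrix in the $|m_S,m_I\rangle$ basis, and it is the same for all three cube axes.

### A. Product states

For a spin-1 operator $\mathbf L$, the matrix $pL_z^2+b_xL_x+b_zL_z+\eta(L_x^2-L_y^2)$ has the characteristic polynomial

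$$\chi(\mu)=\mu(\mu-p+\eta)(\mu-p-\eta)-b_x^2(\mu-p+\eta)-b_z^2\mu.\tag{S2}$$

At $\eta=0$ we have $\chi'=(\mu-p)(3\mu-p)-b_x^2-b_z^2$. The Hellmann–Feynman theorem gives, for the eigenstate with eigenvalue $\mu$,

$$\begin{aligned}\langle L_x\rangle&=\frac{2b_x(\mu-p)}{\chi'},&\langle L_z\rangle&=\frac{2b_z\mu}{\chi'},\\ \langle L_z^2\rangle&=\frac{2\mu(\mu-p)-b_x^2}{\chi'},&\langle L_x^2-L_y^2\rangle&=\frac{b_x^2}{\chi'}.\end{aligned}\tag{S3}$$

The eigenstates are real, so $\langle L_y\rangle=\langle\{L_x,L_y\}\rangle=0$.

Apply this first to $H_e=DS_z^2+\omega\,\mathbf n\cdot\mathbf S$. In units of $D/3$, its polynomial factors as $(\mu-4)(\mu^2-2\mu-1)$. The eigenstates $|k\rangle$, $k=0,1,2$, thus have energies $\epsilon_k=(1-\sqrt2,\ 1+\sqrt2,\ 4)\,D/3$. The gaps are 2705.9 and 1517.1 MHz, and Eq. (S3) gives the mean spins $\mathbf s_k$.

In the electron state $|k\rangle$, the ideal nuclear Hamiltonian is $h_k=PI_z^2+b_xI_x+b_zI_z$, with

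$$b_x=A_\perp s_x+\nu\sqrt{2/3},\qquad b_z=A_\parallel s_z+\nu/\sqrt3 .$$

Its eigenvalues $\mu_1>\mu_2>\mu_3$ are the roots of Eq. (S2). We write $\phi_{ki}$ for the product of $|k\rangle$ with the $i$th eigenstate of $h_k$.

**Table S1.** Product states. The quantities $b$ and $\mu$ are in MHz.

| $k$ | $s_x$ | $s_z$ | $b_x$ | $b_z$ | $\mu_1$ | $\mu_2$ | $\mu_3$ |
|---|---|---|---|---|---|---|---|
| 0 | −0.63153 | −0.05418 | 1.54141 | 0.03157 | 0.44108 | −4.94369 | −5.38890 |
| 1 | 0.30161 | −0.87896 | −0.91526 | 1.81698 | 0.18661 | −3.25298 | −6.82514 |
| 2 | 0.32991 | 0.93314 | −0.98977 | −2.10566 | 0.22700 | −2.99719 | −7.12132 |

Let $g_{ki}$ be the distance from $\mu_i$ to the nearest other eigenvalue of $h_k$. In MHz,

$$g_{01}>5.384,\qquad g_{02},g_{03}>0.445,\qquad g_{1i}>3.43,\qquad g_{2i}>3.22 .$$

### B. Distance between exact states and product states

We combine partitioning [13] with a residual bound of Davis–Kahan type [14].

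Write $H_j=H_e+K$. The ideal hyperfine operator conserves $S_z+I_z$, and its extreme eigenvalues are

$$\tfrac12\Big(-A_\parallel\pm\sqrt{A_\parallel^2+8A_\perp^2}\Big)=4.960,\ -2.795\ \text{MHz}.$$

In the window, the terms $V+\nu[(R-1)\mathbf n_j]\cdot\mathbf I+\boldsymbol\zeta_j\cdot\mathbf I$ have total norm at most $\rho=5.5$ kHz. It follows that $\|K\|<12$ MHz.

Let $\Pi=|k\rangle\langle k|\otimes1$ and $C=(1-\Pi)K\Pi$. Purely nuclear terms do not contribute to $C$, so $\|C\|\le4.9$ MHz in the window. At the ideal center with nominal fields, $\|C\|\le3.88$ MHz and we may take $\rho=0$.

**Electron admixture.** Let $\psi$ be an exact eigenvector with energy $E$. By Weyl's inequality, $E$ lies within 12 MHz of some $\epsilon_k$. The spectrum of the compression $H'$ of $H_j$ to the range of $1-\Pi$ lies within 12 MHz of the other two electron energies. The spectrum of $(E-H')^{-1}$, in MHz⁻¹, therefore lies in

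$$\Big[-\tfrac1{2680},0\Big],\qquad\Big[-\tfrac1{1490},\tfrac1{2680}\Big],\qquad\Big[0,\tfrac1{1490}\Big]\tag{S4}$$

for $k=0,1,2$, respectively. Since $(1-\Pi)\psi=(E-H')^{-1}C\,\Pi\psi$, the angle $\theta_e$ between $\psi$ and $\Pi\psi$ satisfies

$$\sin\theta_e\le\|C\|/\Delta_k,\qquad(\Delta_0,\Delta_1,\Delta_2)=(2680,1490,1490)\ \text{MHz}.\tag{S5}$$

**Nuclear admixture.** The vector $\Pi\psi$ is an exact eigenvector of $\Pi H_j\Pi+C^\dagger(E-H')^{-1}C$. The term $\Pi U_j\Pi$ is a scalar. Up to a constant shared by the triplet, this operator thus equals $h_k+T$, with

$$\|T\|\le t_k=\rho+\tfrac12\|C\|^2\ell_k,$$

where $\ell_k$ is the length of the interval in Eq. (S4). Its eigenvalue $E'$ lies within $t_k$ of one $\mu_i$. Projecting $(h_k-E')\Pi\psi=-T\Pi\psi$ onto the other two eigenstates of $h_k$ shows that the angle $\theta_n$ between $\Pi\psi$ and $\phi_{ki}$ obeys $\sin\theta_n\le t_k/(g_{ki}-t_k)$.

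The angle $\vartheta_{ki}$ between $\psi$ and $\phi_{ki}$ has $\cos\vartheta_{ki}=\cos\theta_e\cos\theta_n$. Hence

$$\sin^2\vartheta_{ki}\le\Big(\frac{\|C\|}{\Delta_k}\Big)^2+\Big(\frac{t_k}{g_{ki}-t_k}\Big)^2.\tag{S6}$$

Let $\varepsilon_k$ bound $\sin\vartheta_{k1}+\sin\vartheta_{ki}$ for $i=2,3$. Equation (S6) gives the following values.

| | $t_0,t_1,t_2$ (kHz) | $\varepsilon_0$ | $\varepsilon_1$ | $\varepsilon_2$ |
|---|---|---|---|---|
| Ideal center | 2.81, 7.87, 5.06 | 0.0081 | 0.0070 | 0.0061 |
| Whole window | 10.0, 18.1, 13.6 | 0.0257 | 0.0125 | 0.0108 |

Every eigenvector is thus within an angle 0.024 of one product state, and orthogonal eigenvectors are near different product states. A degenerate eigenspace would contain a superposition that is near none of them. The spectrum is therefore nondegenerate, and $f$ is smooth in the window. Since $2t_k<g_{ki}$, the labels $(k,i)$ agree with the energy ordering.

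### C. Proof of Theorem 1

(a) In an axial field, each nondegenerate eigenstate has a definite $S_z+I_z$. The operators multiplying $u$, $v$, $\tau_x$ and $\tau_y$ change it by one, and those multiplying $\eta$ and $c$ change it by two. Their expectations vanish, and $\tau_z$ does not enter.

At 510 G the smallest level spacing is that between $|0,\pm1\rangle$, about 310 kHz. Apply the partitioning above with $\Pi$ projecting on a single eigenstate. Since $\langle V\rangle=0$, its energy moves by at most $\|V\|^2/(g-2\|V\|)$, with $g=300$ kHz. For $\|V\|\le300$ Hz this is below 0.301 Hz, and a transition moves by at most twice as much.

(b) Use local axes and set every coordinate except $\tau_z$ to zero. Complex conjugation reverses $S_y$ and $I_y$. It leaves the axial terms unchanged and sends $\tau_z$ to $-\tau_z$. The spectrum is thus even in $\tau_z$, and nondegenerate levels have zero derivative.

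(c) Each field gives six independent nuclear frequencies, so two fields give twelve.

For the second claim, let $\mathbf m_1$ and $\mathbf m_2$ be unit normals to planes containing $z$ and the respective fields. Take $\delta\mathsf A=\mathbf m_1\mathbf m_2^T+\mathbf m_2\mathbf m_1^T$. Let $\gamma$ be the angle between the normals. In the local axes of either field,

$$V=2\cos\gamma\,S_yI_y\pm\sin\gamma\,(S_xI_y+S_yI_x),\qquad\|x\|\ge2|\cos\gamma| .$$

The second term is imaginary and has zero expectation in a real eigenvector. The first has zero expectation in $\Pi\psi$, because $\langle k|S_y|k\rangle=0$, and its spread is at most $2\|x\|$. The derivation of Eq. (S5) gives $\sin\theta_e\le3.88\ \mathrm{MHz}/\Delta$ at these fields. Equation (S1) completes the proof. ∎

## S2. Data processing

### A. Response matrix

We first evaluate the response in the product states. At field $j$, the nonaxial coordinates enter only through $y_j=(\eta^{(j)},c^{(j)},v^{(j)},\tau^{(j)},u^{(j)})$, where

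$$\begin{aligned}\eta^{(j)}&=\eta_1\cos2\varphi_j+\eta_2\sin2\varphi_j,\\ v^{(j)}&=v_1\cos\varphi_j+v_2\sin\varphi_j,\\ \tau^{(j)}&=\tau_y\cos\varphi_j-\tau_x\sin\varphi_j .\end{aligned}$$

The quantity $c^{(j)}$ is defined like $\eta^{(j)}$, and $u^{(j)}$ like $v^{(j)}$. In local axes the response of a level is

$$\begin{aligned}&\delta P\langle I_z^2-\tfrac23\rangle+\delta A_\parallel s_z\langle I_z\rangle+(\delta A_\perp+c^{(j)})s_x\langle I_x\rangle+\eta^{(j)}\langle I_x^2-I_y^2\rangle\\&\quad+v^{(j)}s_z\langle I_x\rangle+\tau^{(j)}\big(n_z\langle I_x\rangle-n_x\langle I_z\rangle\big)+u^{(j)}s_x\langle I_z\rangle .\end{aligned}$$

Inserting Eq. (S3) and Table S1, and subtracting level 1 from levels 2 and 3, gives Table S2.

**Table S2.** Product-state response of the six lines. Each entry is accurate to 0.001.

| Line | $\delta P$ | $\delta A_\parallel$ | $\delta A_\perp$ and $c$ | $\eta$ | $v$ | $\tau$ | $u$ |
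|---|---|---|---|---|---|---|---|
| $0a$ | 0.924 | −0.007 | 0.336 | −1.067 | 0.029 | −0.413 | −0.082 |
| $0b$ | 0.849 | 0.007 | 0.666 | 0.840 | 0.057 | −0.502 | 0.083 |
| $1a$ | 0.920 | −0.821 | 0.194 | −0.103 | −0.564 | −0.392 | 0.282 |
| $1b$ | 0.946 | 0.895 | 0.159 | −0.001 | −0.463 | 1.136 | −0.307 |
| $2a$ | 0.894 | −0.848 | 0.238 | −0.115 | 0.674 | 1.159 | −0.300 |
| $2b$ | 0.932 | 0.961 | 0.189 | −0.009 | 0.536 | −0.509 | 0.340 |

Let $M_1$ consist of the columns for $a=(\delta P,\delta A_\parallel,\delta A_\perp)$, and $M_2$ of those for $(\eta,c,v,\tau,u)$, exactly as printed. Define $J_0$ by $(J_0x)_j=M_1a+M_2y_j$. Since $\sum_jy_j=0$,

$$|J_0x|^2=3\,a^TG_1a+\sum_jy_j^TG_2\,y_j,\qquad G_i=M_i^TM_i.\tag{S7}$$

The Gram matrices are

$$G_1=\begin{pmatrix}4.9838&0.2284&1.5937\\0.2284&3.1178&-0.0349\\1.5937&-0.0349&0.7117\end{pmatrix},$$

$$G_2=\begin{pmatrix}1.8680&0.1517&-0.0068&-0.0705&0.1599\\0.1517&0.7117&0.1264&-0.1889&0.0265\\-0.0068&0.1264&1.2781&0.1629&-0.0345\\-0.0705&-0.1889&0.1629&3.4691&-0.9879\\0.1599&0.0265&-0.0345&-0.9879&0.3930\end{pmatrix}.$$

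Gaussian elimination gives the following pivots:

- For $G_1-\frac1{24}\mathrm{diag}(\frac12,1,2)$ they are 4.963, 3.066 and 0.113.
- For $G_2-\frac1{12}\mathrm{diag}(\frac32,2,1,\frac32,1)$ they are 1.743, 0.532, 1.164, 3.242 and 0.003.

Both matrices are therefore positive definite. Each pair, such as $(\eta_1,\eta_2)$, is mapped onto the plane of zero-sum triples by $\sqrt{3/2}$ times an isometry. Equations (4) and (S7) then give

$$|J_0x|\ge\|x\|/\sqrt8.\tag{S8}$$

For the same reason, the diagonal of $(J_0^TJ_0)^{-1}$ consists of

$$\tfrac13\,\mathrm{diag}\,G_1^{-1}=\tfrac13(0.722,\ 0.328,\ 5.04)$$

and, once for each member of a pair,

$$\tfrac23\,\mathrm{diag}\,G_2^{-1}=\tfrac23(0.609,\ 1.516,\ 0.807,\ 1.130,\ 10.13).$$

The square roots of these numbers form the leading-order column of Table I.

### B. Proof of Theorem 2

Let $X=(x,\tau_z)$, with $\|X\|^2=\|x\|^2+\frac32\tau_z^2$. Let $\mathcal J$ be the exact Jacobian of $f$ with respect to $X$. We claim that, for any direction $\dot X=(\dot x,\dot\tau_z)$,

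$$|\mathcal J\dot X-J_0\dot x|\le e\,\|\dot X\|,\qquad e=\begin{cases}0.094&\text{at the ideal center,}\\0.227&\text{in the whole window.}\end{cases}\tag{S9}$$

The exact derivative of a level is $\langle\psi|\dot H_j|\psi\rangle$. Passing from it to $J_0$ introduces three errors.

1. *Linearizing the rotation.* Put $Y=\boldsymbol\alpha\times$. From $\dot R=\int_0^1e^{sY}\dot Ye^{(1-s)Y}ds$ we get $|\nu\dot R\mathbf n_j-\dot{\boldsymbol\tau}\times\mathbf n_j|\le|\boldsymbol\alpha||\dot{\boldsymbol\tau}|$. Replacing $\dot H_j$ by $W_j=\dot V+(\dot{\boldsymbol\tau}\times\mathbf n_j)\cdot\mathbf I$ thus changes each line by at most $2\times10^{-3}|\dot{\boldsymbol\tau}|$. Over eighteen lines this is at most $0.007\|\dot X\|$. It vanishes at the ideal center.

2. *Replacing $\psi$ by $\phi_{ki}$.* The operators in $W_j$ are orthogonal in the trace inner product, so $\mathrm{Tr}\,W_j^2\le4\|\dot X\|^2$ and $\mathrm{sp}(W_j)\le2\sqrt2\|\dot X\|$. By Eq. (S1), each line of triplet $k$ changes by at most $2\sqrt2\,\varepsilon_k\|\dot X\|$. There are six such lines, so the total is at most $2\sqrt2\,(6\sum_k\varepsilon_k^2)^{1/2}\|\dot X\|$. The coefficient is below 0.086 at the ideal center and below 0.212 in the window.

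3. *Rounding Table S2.* The matrix of rounding errors decomposes as in Eq. (S7). By the Cauchy–Schwarz inequality, its two blocks have norms at most $0.001\sqrt{18\cdot\frac72}$ and $0.001\sqrt{9\cdot\frac{23}6}$. Both are below 0.008.

Adding the three errors proves Eq. (S9).

(a) The window is convex, so we may integrate Eq. (S9) along the segment from $X'$ to $X$. With Eq. (S8),

$$|f-f'|\ge\big(8^{-1/2}-0.227\big)\|x-x'\|-0.227\sqrt{3/2}\;|\tau_z-\tau_z'| .$$

The first coefficient exceeds $1/8$, which gives Eq. (6).

(b) Equations (S8) and (S9) give $|J\dot x|\ge(1-\sqrt8\,e)\,|J_0\dot x|$. Inversion reverses the order of positive matrices, so

$$(J^TJ)^{-1}\le(1-\sqrt8\,e)^{-2}(J_0^TJ_0)^{-1}.$$

Each standard error thus exceeds its leading-order value by a factor of at most 1.37 at the ideal center and at most 2.8 in the window. These factors give the last two columns of Table I.

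(c) The expectation of the electron operator $\delta U_j$ in the normalized vector $\Pi\psi$ is $\langle k|\delta U_j|k\rangle$. It is the same for all levels of a triplet and cancels from each line. By Eqs. (S1) and (S5), the remainder is at most

$$2\,\frac{4.9}{1490}\,\mathrm{sp}(\delta U_j)<0.014\,\|\delta U_j\| .$$

The nuclear term contributes at most $\mathrm{sp}(\delta\boldsymbol\zeta_j\cdot\mathbf I)=2|\delta\boldsymbol\zeta_j|$. Integrating along the segment between the two calibrations finishes the proof. ∎

### C. Comparison with the aligned-field test

In an aligned field, $P$ enters all six lines with unit weight and $A_\parallel$ enters four. To lowest order, $A_\perp$ enters two lines as $\pm A_\perp^2/(D-\omega)$, enters two as $\pm A_\perp^2/(D+\omega)$, and is absent from the other two [3]. The relative corrections at 510 G are below one percent.

Three repetitions give an error of about $\sigma/\sqrt{18}$ for $P$. For $A_\parallel$ the error is $\sigma/\sqrt{12}$ if the other parameters are known, and about $0.4\sigma$ if they are fitted as well.

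The column of derivatives with respect to $A_\perp$ has length

$$2\sqrt2\,|A_\perp|\,\big[(1440\ \text{MHz})^{-2}+(4300\ \text{MHz})^{-2}\big]^{1/2}=5.45\times10^{-3}.$$

Three repetitions therefore leave an error of about $106\sigma$, even if every other parameter is known exactly. The bound $1.8\sigma$ of Theorem 2, which allows twelve further unknowns, is more than 50 times smaller.
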